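\documentclass[reqno,12pt,openany]{amsbook}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Di}{\slashed{D}}
\newcommand{\di}{{\slashed{\partial}}{}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\lr}[1]{\left\langle #1\right\rangle}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}

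\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}{Lemma}[chapter]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[chapter]
\newtheorem{remark}{Remark}[chapter]
\numberwithin{equation}{chapter}
\numberwithin{section}{chapter}
\renewcommand{\thechapter}{\Alph{chapter}}

\begin{document}

\begin{center}
{\LARGE\bfseries Dispersion along topological interfaces\\[4pt] via a Lorentz boost}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\textsc{Abstract.} We give a short proof of a theorem of Drouot on $2\times2$
semiclassical Dirac systems whose symbol vanishes on a curve $\Gamma$ in phase
space. A wavepacket launched from $\Gamma$ separates into an edge state, which
moves along $\Gamma$, and a wave of much smaller amplitude.

The proof rests on a flux identity and on two operators that nearly commute with
the equation: a Lorentz boost and a mass. It needs no reduction to a model
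operator, no WKB parametrix and no stationary phase. It lowers the $L^2$-remainder
from $h^{1/4}$ to $h^{1/2}$. It also identifies exactly the data that travel
without loss, which corrects one clause of the original statement.
\end{quote}

\tableofcontents

\chapter{Introduction}

\section{Overview}

Waves near the interface between two topological insulators are commonly modeled by
\begin{equation}\label{eq:dirac}
(hD_t+\Di)\Psi_t=0,\qquad\text{where:}
\end{equation}
\begin{itemize}
\item $0<h\le1$, $D_t=-i\p_t$ and $\Psi_t\in L^2(\R^2,\C^2)$;
\item $\Di=\di^w(x,hD)$ has Weyl symbol $\di=p_1\sigma_1+p_2\sigma_2+p_3\sigma_3$,
with real $p_j(x,\xi)$ and Pauli matrices $\sigma_j$.
\end{itemize}
The two eigenvalues of $\di$ meet on $\Gamma=\di^{-1}(0)$, which is generically a
curve. Drouot \cite[Theorem A.2]{D22} determined what becomes of a wavepacket of
amplitude $h^{-1/2}$ launched from a point of $\Gamma$:
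\begin{itemize}
\item One component, the edge state, remains a wavepacket and runs along $\Gamma$
in a direction fixed by $\di$.
\item The rest has amplitude $O(h^{-1/4})$ as soon as $t>0$.
\end{itemize}

The second assertion is the hard one. It is proved in \cite{D22} by computing the
collapsing wave. A Fourier integral operator brings $\Di$ to a normal form, which
splits into infinitely many one-dimensional systems. Each is solved by WKB and
stationary phase, and the result is summed and carried back. Here we bound the
wave without computing it, by energy estimates on \eqref{eq:dirac} itself.

\section{An example}\label{sec:example}

The mechanism is easiest to see for a straight interface. This section serves only
as motivation. Throughout the paper, $\e=\sqrt h$. Take
\begin{equation}\label{eq:straight}
\Di=\mat{hD_1&x_2-h\p_2\\x_2+h\p_2&-hD_1},\qquad E=\Di/\e,\qquad Q=\e D_1 .
\end{equation}
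The energy $E$ and the momentum $Q$ have size $O(1)$ on wavepackets at the origin.
Two operators commute with $hD_t+\Di$, the boost and the squared mass:
\[
K=tQ-x_1E-\frac{\e}{2i}\sigma_3,\qquad N=E^2-Q^2 .
\]
At $t=0$ we have $x_1\sim\e$, so $K\Psi_0=O_{L^2}(\e)$. It follows that
\begin{equation}\label{eq:ex}
(tQ-x_1E)\Psi_t=O_{L^2}(\e).
\end{equation}
Pair this with $\mathbf 1_{x_1<r}\Psi_t$ and take the imaginary part. The result is
\[
\int_\R\lr{(t-r\sigma_3)\Psi_t,\Psi_t}_{\C^2}(r,x_2)\,dx_2=O(1).
\]
Thus the density along the interface is bounded for $|r|<t$. Since the transverse
width is $\e$, this corresponds to an amplitude $\e^{-1/2}=h^{-1/4}$.

The bound degenerates at $r=\pm t$, and the edge state does sit at $r=t$. But edge
states form the kernel of $N$. A solution orthogonal to them can be written
$\Psi_t=N\Psi'_t$, and \eqref{eq:ex} gives
\[
\Psi_t=\big(1-x_1^2/t^2\big)E^2\Psi'_t+O_{L^2}(\e).
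\]
The prefactor vanishes at $x_1=\pm t$ and cancels the degeneracy.

This argument tolerates errors $O(\e)$ in the time derivatives of $K$ and $N$. As
we shall see, that leaves enough room to treat a general symbol.

\section{General result}

\subsection{Assumptions and definitions}\label{sec:defs}

We work in the setting of \cite{D22}. The $p_j$ are smooth, their derivatives of
order at least two are bounded, and:
\begin{itemize}
\item[\textbf{(A1)}] $dp_1,dp_2,dp_3$ are linearly independent on $\Gamma$.
\item[\textbf{(A2)}] The map $(x,\xi)\mapsto x$ is an immersion of $\Gamma$ in $\R^2$.
\end{itemize}
In \cite{D22}, $\Gamma$ is assumed to project to an embedded curve. This is
understood there to include \textbf{(A2)}; see \cite[Lemma B.1 and \S B.2.2]{D22}.

We write $\{f,g\}=H_fg=\p_\xi f\cdot\p_xg-\p_xf\cdot\p_\xi g$. The matrix
\[
M=\frac1{2i}\{\di,\di\}=\{p_2,p_3\}\sigma_1+\{p_3,p_1\}\sigma_2+\{p_1,p_2\}\sigma_3
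\]
has eigenvalues $\pm\lambda^2$. We have $\lambda>0$ on $\Gamma$, by \textbf{(A1)}
and because $\R^4$ has no isotropic subspace of dimension three. Set
\[
\LL^\pm=\ker(M\mp\lambda^2),\qquad V=-\frac{\Tr(MH_{\di})}{2\lambda^2}.
\]

Given $z\in\Gamma$, choose a unitary matrix $U$ with
$U^*M(z)U=-\lambda(z)^2\sigma_3$, and write
\begin{equation}\label{eq:entries}
U^*\di\,U=\mat{\eta&\bar\zeta\\ \zeta&-\eta}.
\end{equation}
Computing $M$ and $V$ in this basis, we find that at $z$,
\begin{equation}\label{eq:brackets}
\{\eta,\zeta\}=0,\qquad\{\zeta,\bar\zeta\}=2i\lambda^2,\qquad V=H_\eta .
\end{equation}
Since $\di(z)=0$, these relations persist if $U$ is allowed to vary smoothly near
$z$. They show that $V$ is tangent to $\Gamma$ and does not vanish there. It grows
at most linearly, so its integral curves in $\Gamma$ exist for all times. We fix
one of them, $\gamma(t)=(x_t,\xi_t)$, and abbreviate $\lambda(t)=\lambda(\gamma(t))$.

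\begin{definition}
A \emph{wavepacket} at $(x_\star,\xi_\star)$ is a family
\[
h^{-1/2}e^{i\vartheta_h+\frac ih\xi_\star\cdot(x-x_\star)}
A\Big(\frac{x-x_\star}{\sqrt h}\Big),\qquad\vartheta_h\in\R,
\]
whose \emph{profile} $A\in\SSS(\R^2,\C^2)$ does not depend on $h$. It \emph{points
along} a line of $\C^2$ if $A$ takes its values in that line. We call $A$ an
\emph{edge profile} if it takes its values in $\LL^-_{\gamma(0)}$ and
\[
\big(\p_x\zeta(\gamma(0))\cdot y+\p_\xi\zeta(\gamma(0))\cdot D_y\big)A(y)=0 .
\]
\end{definition}

For \eqref{eq:straight}, the edge profiles are the functions
$f(y_1)e^{-y_2^2/2}[1,0]^\top$ with $f\in\SSS(\R)$.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Assume \textup{\textbf{(A1)}--\textbf{(A2)}}. There is $T>0$ with the following
property. Let $\Psi_t$ solve \eqref{eq:dirac}, where $\Psi_0$ is a wavepacket at
$\gamma(0)$ with profile $A$. Then there are wavepackets $\Phi_t$ at $\gamma(t)$,
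pointing along $\LL^-_{\gamma(t)}$, such that
\begin{equation}\label{eq:main}
\Psi_t=\Phi_t+O_{L^\infty}(h^{-1/4})+O_{L^2}(h^{1/2}),
\end{equation}
uniformly for $h\in(0,1]$ and $t$ in compact subsets of $(0,T]$. In addition:
\begin{itemize}
\item[(i)] If $A$ is an edge profile, then $\Psi_t=\Phi_t+O_{L^2}(h^{1/2})$ for
every $t>0$.
\item[(ii)] If $A$ is orthogonal to all edge profiles, for instance if $\Psi_0$
points along $\LL^+_{\gamma(0)}$, then $\Phi_t=0$.
\item[(iii)] If $\lambda$ is constant along $\gamma$ and $\gamma$ is not periodic,
then every $T>0$ is allowed.
\end{itemize}
\end{theorem}

This is \cite[Theorem A.2]{D22}, with $h^{1/2}$ in place of $h^{1/4}$ in the last
term. The hypothesis of (iii) holds whenever $\lambda$ is constant on $\Gamma$ and
$\Gamma$ is homeomorphic to $\R$.

Part (i) differs from the printed statement in \cite{D22}, which only asks that
$\Psi_0$ point along $\LL^-_{\gamma(0)}$. In that form it is false. We show in
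Remark~\ref{rem:sharp} that the conclusion of (i) holds for edge profiles and for
no others. Our hypothesis is the one under which the model problem is treated in
\cite[Corollary C.1]{D22}.

\section{Organization of the paper}

The proof has three steps.
\begin{itemize}
\item[\textbf{1.}] \textbf{The traveling mode.} In \S\ref{ch:edge} we propagate edge
profiles by a two-term ansatz.
\item[\textbf{2.}] \textbf{Boost and mass.} In \S\ref{ch:comm} we construct $Q$, $K$
and $N$ for a general symbol. The velocity $x_1/t$ of the example is replaced by a
function obtained from a scalar ODE.
\item[\textbf{3.}] \textbf{Dispersion.} In \S\ref{ch:disp} we prove the flux bound
and conclude with a Sobolev inequality.
\end{itemize}
No result of \cite{D22} is used. The textbook facts that we rely on are listed in
\S\ref{sec:facts}.

\section{Connections with existing results}

Traveling edge wavepackets were constructed in \cite{BB+21}, and with a magnetic
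field in \cite{BBD22}; see \cite{FV26} for multiple and singular interfaces. Step 1
is the ansatz of these papers, written in a metaplectic frame as in \cite{CR12}.

To our knowledge, \cite{D22} contains the only earlier proof of the splitting for
general symbols. The objects $M,\lambda,\LL^\pm,V$ come from there. So does the
classical flow of \S\ref{sec:flow}, up to a change of coordinate. The quadratic
correction in \S\ref{sec:symbols} solves a homological equation of the type that
underlies the normal forms of \cite{CV04,D22}. For differential operators with a
domain wall, Bal \cite{B22} builds a WKB parametrix for each spectral branch and
applies stationary phase. Both \cite{D22} and \cite{B22} yield asymptotic formulas
for the collapsing wave, which our method does not. Vacelet \cite{V24} describes
that wave by two-scale Wigner measures, and Erdo\u{g}an, Kraisler and Sagiv
\cite{EKS26} prove long-time decay for straight walls.

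Deriving dispersion from a Lorentz boost is Klainerman's vector field method
\cite{K85}. See \cite{B88} for the spin correction in Dirac systems, \cite{W16} for
boosts adapted to the geodesics issued from a point, and \cite{W17,W19} for linear
dispersive estimates. The positive commutator in \S\ref{sec:flux} is in the
tradition of Putnam and Kato \cite{K68}. Giving weight $\sqrt h$ to symbols that
vanish on $\Gamma$ is the usual bookkeeping for double characteristics
\cite{BdM74}. Our contribution is to construct a boost and a mass for
\eqref{eq:dirac}, and to combine them so as to reach the light cone.

\chapter{The traveling mode}\label{ch:edge}

\section{Setting and main result}\label{sec:facts}

We write $\|\cdot\|$ for the $L^2$-norm. A matrix symbol $b$, which may depend on
$h$, is \emph{tempered} if for some $m$ and all $\alpha$ we have
$|\p^\alpha b|\le C_\alpha\lr{x,\xi}^m$. We then call $b^w$ tempered as well. Let
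$\BB$ be the set of operators $b^w$ with $b$ bounded in $\SSS(\R^4)$ as $h$ varies.
We use the following standard facts; see \cite[\S4]{Z12} for (a)--(c), and
\cite[\S4]{F89}, \cite[\S3]{CR12} for (d).
\begin{itemize}
\item[(a)] Tempered operators are continuous on $\SSS$ and on $\SSS'$. If $b,c$ are
tempered, so is $h^{-1}(b^wc^w-(bc)^w)$. If one of them is scalar, so is
$h^{-1}(\frac ih[b^w,c^w]-\{b,c\}^w)$. These remainders lie in $\BB$ when $b^w$ or
$c^w$ does.
\item[(b)] Elements of $\BB$ map $\SSS'$ to $\SSS$. Their kernels are
$O(h^{-2}\lr{(x-y)/h}^{-3})$, so they are $O(1)$ on $L^2$ and $O(h^{-1})$ from
$L^2$ to $L^\infty$.
\item[(c)] If $b^w\in\BB$ and $b\ge0$, then $b^w\ge-Ch$. This holds for matrices,
since the anti-Wick quantization of $b$ is nonnegative and equals $b^w+O(h)$.
\item[(d)] Let $h=1$. For a smooth path $\kappa_t$ of symplectic matrices, there are
unitary automorphisms $\mu_t$ of $\SSS$, smooth in $t$, with
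$\mu_t^*b^w\mu_t=(b\circ\kappa_t)^w$. The operator $\mu_t^*(D_t\mu_t)$ quantizes a
real quadratic form. If $b_t$ is a smooth family of real polynomials of degree at
most two, then $(D_t+b_t^w)f=0$ is solvable in $C^\infty(\R,\SSS)$ for all Schwartz
initial data.
\end{itemize}
Each estimate in (a)--(c) involves finitely many derivatives of the symbols.
Nelson's commutator theorem \cite[Theorem X.37]{RS75}, applied with the harmonic
oscillator, shows that $\Di$ is essentially selfadjoint on $\SSS$. Thus
$\Psi_t=e^{-it\Di/h}\Psi_0$.

\begin{theorem}\label{thm:edge}
Suppose that $\Psi_0$ is a wavepacket at $\gamma(0)$ with an edge profile. There
are wavepackets $\Phi_t$ at $\gamma(t)$, pointing along $\LL^-_{\gamma(t)}$, such
that $\Psi_t=\Phi_t+O_{L^2}(\e)$ for $t$ in compact subsets of $\R$.
\end{theorem}

\section{A moving frame}

Choose $U=U_t$ in \eqref{eq:entries} at $z=\gamma(t)$, smoothly in $t\in\R$. The
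differentials $d\eta,d\zeta$ at $\gamma(t)$ are linear forms on $\R^4$. Let $\rho$
be the real linear form of least norm with $\{d\eta,\rho\}=1$ and
$\{d\zeta,\rho\}=0$. It exists and is smooth in $t$ by \textbf{(A1)}. By
\eqref{eq:brackets}, the forms
$(\rho,\Re d\zeta/\lambda;\,d\eta,\Im d\zeta/\lambda)$ are symplectic coordinates.
They define a smooth path of symplectic matrices $\kappa_t$ with
\[
d\eta\circ\kappa_t=\xi_1,\qquad d\zeta\circ\kappa_t=\lambda(t)(x_2+i\xi_2).
\]
With $\mu_t$ as in (d), define the unitary operator $W_t=\TT_tU_t\mu_t$, where
\[
\TT_tA(x)=\frac1\e\exp\Big(\frac ih\int_0^t\xi_{t'}\cdot\dot x_{t'}\,dt'
+\frac ih\xi_t\cdot(x-x_t)\Big)A\Big(\frac{x-x_t}\e\Big).
\]
Up to a phase, the wavepackets at $\gamma(t)$ are the functions $W_tA$ with
$A\in\SSS$.

For tempered $b$, the operator $\TT_t^*b^w\TT_t$ is the Weyl quantization, at $h=1$,
of $b(\gamma(t)+\e\,\cdot)$. Taylor's formula therefore expands it in powers of
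$\e$, with remainders estimated as operators on $\SSS$. In particular, with
$\aaa=y_2+\p_2$,
\begin{equation}\label{eq:L}
W_t^*\Di W_t=\e L_t+O(\e^2),\qquad
L_t=\mat{D_1&\lambda(t)\aaa^*\\ \lambda(t)\aaa&-D_1}.
\end{equation}
Differentiation gives
$\TT_t^*(hD_t\TT_t)=-\e(\dot x_t\cdot D_y-\dot\xi_t\cdot y)$. This equals
$-\e\,d\eta(y,D_y)$, because $\dot\gamma=H_\eta$. Keeping one more term in
\eqref{eq:L}, we obtain
\begin{equation}\label{eq:frame}
W_t^*(hD_t+\Di)W_t=\e(L_t-D_1)+\e^2(D_t+R_t)+O(\e^3).
\end{equation}
Here $R_t$ quantizes a Hermitian polynomial of degree at most two, which is smooth
in $t$ and independent of $h$.

We also record that
\begin{equation}\label{eq:NN}
L_t^2-D_1^2=\lambda(t)^2\NN,\qquad
\NN=\mat{\aaa^*\aaa&0\\0&\aaa\aaa^*}=D_2^2+y_2^2-\sigma_3 .
\end{equation}
The kernel of $\NN$ is the range of the isometry
$\iota f=\pi^{-1/4}f(y_1)e^{-y_2^2/2}[1,0]^\top$. Hence the edge profiles are the
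functions $U_0\mu_0\iota f$ with $f\in\SSS(\R)$. Schwartz functions are those with
rapidly decaying Hermite coefficients, so for each $k\ge1$ we have the orthogonal
decomposition
\begin{equation}\label{eq:split}
\SSS(\R^2,\C^2)=\iota\,\SSS(\R)\oplus\NN^k\SSS(\R^2,\C^2).
\end{equation}

\section{Proof of Theorem \ref{thm:edge}}

\begin{proof}
1. We may assume that $\Psi_0=W_0\iota f_0$. The operator $\iota^*R_t\iota$
quantizes a real polynomial of degree at most two on $\R^2$. Using (d), solve
$(D_t+\iota^*R_t\iota)f_t=0$. Then $[\phi_1,\phi_2]^\top=(D_t+R_t)\iota f_t$ lies in
the kernel of $\iota^*$. That is, $\phi_1(y_1,\cdot)$ is orthogonal to $\ker\aaa$
for every $y_1$.

2. The operator $\aaa\aaa^*$ is invertible on $\SSS$, and
$\aaa^*(\aaa\aaa^*)^{-1}\aaa\phi_1=\phi_1$ by Step 1. Set
\[
\psi_2=-\lambda(t)^{-1}(\aaa\aaa^*)^{-1}\aaa\phi_1,\qquad
\psi_1=\lambda(t)^{-1}\aaa^*(\aaa\aaa^*)^{-1}(2D_1\psi_2-\phi_2).
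\]
Then $\psi=[\psi_1,\psi_2]^\top$ is in $C^\infty(\R,\SSS)$ and solves
$(L_t-D_1)\psi=-(D_t+R_t)\iota f_t$. We also have $(L_t-D_1)\iota f_t=0$. By
\eqref{eq:frame},
\[
(hD_t+\Di)W_t(\iota f_t+\e\psi)=O_{L^2}(\e^3).
\]
Duhamel's formula gives the theorem, with $\Phi_t=W_t\iota f_t$.
\end{proof}

\chapter{Boost and mass}\label{ch:comm}

\section{Setting and main results}

From now on $r\in\R$ labels the point $\gamma(r)$, and
$\ell(r)=\lambda'(r)/\lambda(r)$. Our first ingredient is a velocity field.

\begin{lemma}\label{lem:flow}
For small $T>0$ there are real functions $a,\beta\in C^\infty(\R^2)$ such that, for
$0\le t\le T$ and $|r|\le3T$,
\begin{equation}\label{eq:a}
1+\ell a-\p_ra=t\beta,\qquad\p_ta+t\ell=a\beta,\qquad
a(t,\pm t)=\pm t,\qquad\p_ra>0 .
\end{equation}
If $\ell=0$, then $a=r$ and $\beta=0$ work for every $T$.
\end{lemma}

\emph{We fix any $T>0$ for which such $a,\beta$ exist and $\gamma$ is injective on
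$[-4T,4T]$.} There will be no other constraint on $T$. Set $I=(-3T,3T)$. Pick
$\chi\in C_c^\infty(\R^4,[0,1])$, equal to $1$ near $\gamma([-2T,2T])$, with
$\Gamma\cap\supp\chi\subset\gamma(I)$.

The second ingredient replaces the symbols $x_1$, $\xi_1$ and $\sigma_3$ of
\S\ref{sec:example}. We write $\OO(2)$ for a smooth function that vanishes on
$\gamma(I)$ together with its differential.

\begin{lemma}\label{lem:symbols}
There are real scalar symbols $s,q$ and Hermitian symbols $\tau,\omega$, all in
$C_c^\infty(\R^4)$, with the following properties. We have $-1\le\tau\le1$, and both
$q$ and $\{\di,q\}$ vanish on $\Gamma$. At $\gamma(r)$, $r\in I$,
\begin{equation}\label{eq:sym1}
s=r,\qquad dq=d\eta,\qquad\{q,s\}=1,\qquad\{\di,s\}=\tau .
\end{equation}
Moreover,
\begin{equation}\label{eq:sym2}
\tau\di+\di\tau=2q+\OO(2),\qquad
\{\di,q\}+i[\di,\omega]=-\ell(s)(\di-\tau q)+\OO(2).
\end{equation}
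\end{lemma}

We define the energy, the momentum and the spin by
\[
E=\Di/\e,\qquad Q=(q+h\omega)^w/\e,\qquad\Sigma=\tau^w .
\]
In a formula between operators, a smooth function $f(t,r)$ stands for $f(t,s)^w$.
This is a constant plus an element of $\BB$.

We measure functions in the norms $\|u\|_n=\sum_{j\le n}\|E^ju\|$, which the
evolution preserves. The notation $u=O_\HH(\e^m)$ means that $\|u\|_n=O(\e^m)$ for
every $n$. A \emph{packet solution} is a family
\[
\Psi_t[A]=e^{-it\Di/h}W_0A,\qquad A=A_h\ \text{bounded in }\SSS .
\]
By \eqref{eq:L}, $E$ maps packet solutions to packet solutions. In particular, they
are all $O_\HH(1)$.

\begin{theorem}\label{thm:comm}
Let $t\in(0,T]$ and $v(r)=a(t,r)/t$. Every packet solution satisfies, locally
uniformly in $t$,
\begin{align}
(Q-vE)\Psi_t[A]&=O_\HH(\e),\label{eq:boost}\\
\Psi_t[\NN A]&=\frac{1-v^2}{\lambda^2}\,E^2\Psi_t[A]+O_\HH(\e).\label{eq:mass}
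\end{align}
\end{theorem}

\section{Classical flow}\label{sec:flow}

A relativistic particle of mass $\lambda(r)$ obeys $\ddot r=\ell(r)(\dot r^2-1)$. We
take for $v$ the final velocity of the particle that goes from $0$ to $r$ in time
$t$. Rescaling time removes the singularity at $t=0$.

\begin{proof}[Proof of Lemma \ref{lem:flow}]
1. For small $(t,\nu)\in\R^2$, let $y(\theta)$, $0\le\theta\le2$, solve
\[
y''=\ell(y)(y'^2-t^2),\qquad y(0)=0,\qquad y'(0)=\nu .
\]
Both $y(1)$ and $y'(1)$ are smooth in $(t,\nu)$ and equal $\nu+O(t^2+\nu^2)$. By the
inverse function theorem, the relation $a(t,y(1))=y'(1)$ defines a smooth function
$a$ near $(0,0)$, with $\p_ra(0,0)=1$. For $\nu=\pm t$ the solution is
$y=\pm t\theta$, so $a(t,\pm t)=\pm t$.

2. The function $y(\theta\,\cdot)$ solves the same problem with parameters
$(\theta t,\theta\nu)$. Hence $a(\theta t,y(\theta))=\theta y'(\theta)$.
Differentiating at $\theta=1$ gives $t\p_ta+a\p_ra=a+\ell(a^2-t^2)$, that is,
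\[
t(\p_ta+t\ell)=a(1+\ell a-\p_ra).
\]
Since $a(0,r)\ne0$ for small $r\ne0$, the factor $1+\ell a-\p_ra$ vanishes at $t=0$.
It therefore equals $t\beta$ with $\beta$ smooth, and then $\p_ta+t\ell=a\beta$. We
extend $a$ and $\beta$ to $\R^2$ with a cutoff.
\end{proof}

\section{Position, momentum and spin}\label{sec:symbols}

\begin{proof}[Proof of Lemma \ref{lem:symbols}]
1. Let $\Omega$ be a tubular neighborhood of the arc $\gamma((-4T,4T))$, on which
$\lambda>0$ and which meets $\Gamma$ only in that arc. It suffices to construct the
symbols on $\Omega$. We then multiply them by a cutoff in
$C_c^\infty(\Omega,[0,1])$ equal to $1$ near $\gamma(\bar I)$. This preserves all the
stated properties, since $q$ and $\di$ vanish on $\Gamma$.

As $\Omega$ is contractible, it carries a smooth unitary $U$ with
$U^*MU=-\lambda^2\sigma_3$. Define $\eta,\zeta$ by \eqref{eq:entries} and set
$\tau=U\sigma_3U^*$. Then $\tau\di+\di\tau=2\eta$.

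2. Let $s_0$ be any real function with $s_0(\gamma(r))=r$, and set
$s=s_0+\Re(c\bar\zeta)$ with $c=i\{\zeta,s_0\}/\lambda^2$. By \eqref{eq:brackets}, on
$\Gamma$ we have $\{\zeta,s\}=\{\zeta,s_0\}+ic\lambda^2=0$ and $\{\eta,s\}=Vs=1$.
Hence $\{\di,s\}=\tau$ there.

3. The bracket $\{\eta,\zeta\}$ vanishes on $\Gamma$. By \textbf{(A1)}, it can be
written $c_1\zeta+c_2\bar\zeta+c_3\eta$ with smooth complex coefficients. Define
\[
q=\eta+\frac1{2\lambda^2}\Im\big(c_1|\zeta|^2+c_2\bar\zeta^2+2c_3\eta\bar\zeta\big).
\]
Since $q=\eta+\OO(2)$, we have \eqref{eq:sym1} and the first identity in
\eqref{eq:sym2}. Also $H_q=V$ on $\Gamma$, so $\{\di,q\}=0$ there. From
\eqref{eq:brackets} we get $\{q,\eta\}=\OO(2)$ and
\[
\{q,\zeta\}=\{\eta,\zeta\}-i(\Im c_1)\zeta-c_2\bar\zeta-c_3\eta+\OO(2)
=(\Re c_1)\zeta+\OO(2).
\]
The Jacobi identity then gives
$V\{\zeta,\bar\zeta\}=2(\Re c_1)\{\zeta,\bar\zeta\}$ on $\gamma(I)$. As
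$\{\zeta,\bar\zeta\}=2i\lambda^2$ there, this means that $\Re c_1=\ell(s)$ on
$\gamma(I)$.

4. The matrix $\omega=i(H_qU)U^*$ is Hermitian. Applying $H_q$ to
\eqref{eq:entries} and using Step 3, we find
\[
\{q,\di\}=[(H_qU)U^*,\di]+\ell(s)\,U\mat{0&\bar\zeta\\ \zeta&0}U^*+\OO(2)
=i[\di,\omega]+\ell(s)(\di-\tau q)+\OO(2).
\]
This is the second identity in \eqref{eq:sym2}.
\end{proof}

\section{Energy estimates}

\subsection{Confinement near $\Gamma$}

Set $P_j=p_j^w/\e$. Let $\AAA_n$ be the set of finite sums of operators
$BP_{j_1}\cdots P_{j_m}$ with $B\in\BB$ and $m\le n$. By (a), the commutators
$[P_j,P_k]$ are tempered. So is $\e^{-1}[P_j,B]$ for tempered $B$, and it lies in
$\BB$ if $B$ does. It follows that $\AAA_n$ is stable under multiplication by
tempered operators on either side, and that
\begin{equation}\label{eq:An}
[P_j,\AAA_n]\subset\AAA_n,\qquad E\AAA_n+\AAA_nE\subset\AAA_{n+1}.
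\end{equation}

Suppose that $b\in C_c^\infty(\R^4)$ vanishes to order $n\in\{1,2\}$ on $\Gamma$. By
\textbf{(A1)} and Taylor's formula, $b=\sum_{|\alpha|=n}b_\alpha p^\alpha$ with
$b_\alpha\in C_c^\infty$. Since $h=\e^2$, fact (a) gives
\begin{equation}\label{eq:vanish}
b^w\in\e^n\AAA_n .
\end{equation}

\begin{lemma}\label{lem:ell}
If $R\in\AAA_n$, then $\|Ru\|_m\le C_m\|u\|_{m+n}$ for every $m$ and every $u$ in
the domain of all powers of $E$.
\end{lemma}

\begin{proof}
By \eqref{eq:An} we may take $m=0$. The case $n=0$ is (b). Assume the bound for
$\AAA_n$. Modulo $\AAA_n$, an element of $\AAA_{n+1}$ is a combination, with
constant matrix coefficients, of operators $P_jR$ where $R\in\AAA_n$ is scalar. For
such $R$, \eqref{eq:An} gives $[E,R]\in\AAA_n$, so $\|ERu\|\le C\|u\|_{n+1}$. Now
\[
E^2=\sum_jP_j^2+\sum_{j<k}\sigma_j\sigma_k[P_j,P_k],
\]
and $[P_j,P_k]R\in\AAA_n$. Since $Ru\in\SSS$, we conclude that
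\[
\sum_j\|P_jRu\|^2\le\|ERu\|^2+\sum_{j<k}\big\|[P_j,P_k]Ru\big\|\,\|Ru\|
\le C\|u\|_{n+1}^2.\qedhere
\]
\end{proof}

\subsection{Finite speed of propagation}

Let $F\in C^\infty(\R)$ be nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$
on $[T,\infty)$. For $t\ge0$, set $F_t(r)=F(r-t)+F(-r-t)=F(|r|-t)$.

\begin{lemma}\label{lem:speed}
There is an integer $k\ge1$ such that every packet solution satisfies, for
$0\le t\le T$ and with $C$ independent of $F$,
\[
(1-\chi^w)\Psi_t=O_\HH(\e),\qquad\|F_t(s)^w\Psi_t\|\le C\|F\|_{C^k}\,\e .
\]
\end{lemma}

\begin{proof}
1. Let $g=1-\chi\cdot(1-F_t(s))\ge0$. The function $1-F_t(r)$ vanishes for
$|r|\ge2T$. Hence $(1-F_t(s))\,d\chi$ and $(1-\chi)(1-g)$ vanish on $\Gamma$. By
\eqref{eq:sym1}, the symbol $\p_tg+\{\di,g\}$ therefore agrees on $\Gamma$ with
\[
b=\chi\cdot\big(F'(s-t)(\tau-1)-F'(-s-t)(\tau+1)\big)\le0 .
\]

2. Set $u=g^w\Psi_t$. By (a), \eqref{eq:vanish} and Lemma~\ref{lem:ell},
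$(\p_t+\frac ih\Di)u=b^w\Psi_t+O_{L^2}(\Lambda\e)$. Only finitely many derivatives
of $F$ are involved, so we may take $\Lambda=\|F\|_{C^k}$ with $k$ fixed and large.
Applying (a), and (c) to $-gb$, we obtain
\[
\p_t\|u\|^2\le2\Re\lr{g^wb^w\Psi_t,\Psi_t}+C\Lambda\e\|u\|
\le C\Lambda^2\e^2+\|u\|^2 .
\]
At $t=0$ the symbol $g$ vanishes at $\gamma(0)$, so $\|u\|\le C\Lambda\e$. By
Gronwall's lemma, a bound of this form holds on $[0,T]$.

3. Write $1-\chi=(1-\chi)g+(1-\chi)(1-g)$. Step 2 controls the first term and
\eqref{eq:vanish} the second. Using any one $F$, we get
$(1-\chi^w)\Psi_t=O_{L^2}(\e)$. The same holds for each packet solution $E^n\Psi$,
and $[E^n,\chi^w]\in\e\AAA_n$. This proves the first estimate. The second follows
from $F_t(s)=g-(1-F_t(s))(1-\chi)$.
\end{proof}

\section{Proof of Theorem \ref{thm:comm}}\label{sec:algebra}

Let $\AAA$ be the algebra generated by bounded scalars, $E$ and the sets $\AAA_n$.
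For $R,R'\in\AAA$, write
\[
R\equiv R'\qquad\text{if}\qquad R-R'\in\e\AAA+\AAA(1-\chi^w).
\]
Scalar elements of $\BB$, such as $\chi^w$, commute with $\AAA$ modulo $\e\AAA$. So
the relation $\equiv$ is compatible with products. By Lemmas~\ref{lem:ell} and
\ref{lem:speed}, for packet solutions and $0\le t\le T$,
\begin{equation}\label{eq:equiv}
R\equiv R'\quad\Longrightarrow\quad R\Psi_t=R'\Psi_t+O_\HH(\e).
\end{equation}
Define the derivation $\DD R=\p_tR+\frac ih[\Di,R]$. It satisfies $\DD E=0$ and
$(\p_t+\frac ih\Di)(R\Psi_t)=(\DD R)\Psi_t$.

\begin{proof}
1. \emph{Commutation relations.} By (a),
$\DD Q\in\e^{-1}(\{\di,q\}+i[\di,\omega])^w+\e\BB$. This symbol and $q$ vanish on
$\Gamma$, so $Q$ and $\DD Q$ belong to $\AAA$ by \eqref{eq:vanish}. Hence
$[E,Q]=-i\e\DD Q\equiv0$. Also $[Q,\Sigma]\equiv0$, as $q$ is scalar. Functions
$f(t,r)$ commute with everything modulo $\equiv$. We claim that
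\begin{equation}\label{eq:rel}
\DD f\equiv\p_tf+(\p_rf)\Sigma,\qquad
\DD Q\equiv-\ell(E-\Sigma Q),\qquad
E\Sigma+\Sigma E\equiv2Q .
\end{equation}
To see this, multiply the difference of the two sides by $\chi^w\equiv1$, and apply
(a), \eqref{eq:sym1} and \eqref{eq:sym2}. Modulo $\e\BB$, the result is
$\e^{-n}b^w$, where $n\in\{0,1\}$ and $b\in C_c^\infty$ vanishes to order $n+1$ on
$\Gamma$. This lies in $\e\AAA$ by \eqref{eq:vanish}. For the same reason,
$f\equiv0$ if $f$ vanishes for $r\in I$.

The operator $\Theta=\frac\e{2i}\Sigma$ satisfies $\Theta\equiv0$, but its derivative
$\DD\Theta=\frac12[E,\Sigma]$ is not small. By \eqref{eq:rel},
\begin{equation}\label{eq:theta}
\DD(f\Theta)\equiv f(Q-\Sigma E).
\end{equation}

2. \emph{The boost.} Let $c=\ell a-\p_ra$ and
\[
K=tQ-aE+c\,\Theta .
\]
Using \eqref{eq:rel} and \eqref{eq:theta}, then \eqref{eq:a}, we compute
\begin{align*}
\DD K&\equiv Q-t\ell(E-\Sigma Q)-\big(\p_ta+(\p_ra)\Sigma\big)E+c(Q-\Sigma E)\\
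&\equiv(1+c+t\ell\Sigma)Q-(\p_ta+t\ell+\ell a\Sigma)E
\ \equiv\ (\beta+\ell\Sigma)K .
\end{align*}
By \eqref{eq:equiv}, $u=K\Psi_t[A]$ thus solves
$(\p_t+\frac ih\Di)u=(\beta+\ell\Sigma)u+O_\HH(\e)$. At $t=0$ we have
$u=O_\HH(\e)$, because $a(0,s)$ vanishes at $\gamma(0)$. Each norm $\|\cdot\|_n$ is
preserved by the evolution, and $\beta+\ell\Sigma$ is bounded for it by
Lemma~\ref{lem:ell}. Duhamel's formula and Gronwall's lemma give $u=O_\HH(\e)$ on
$[0,T]$. Dividing by $t$ yields \eqref{eq:boost}.

3. \emph{The mass.} Let $N_0=\lambda^{-2}(E^2-Q^2)$. By \eqref{eq:rel},
\[
\DD N_0\equiv-2\ell\lambda^{-2}\Sigma(E^2-Q^2)+2\ell\lambda^{-2}Q(E-\Sigma Q)
\equiv2\ell\lambda^{-2}(Q-\Sigma E)E .
\]
In view of \eqref{eq:theta}, the operator $N=N_0-2\ell\lambda^{-2}\Theta E$ satisfies
$N\equiv N_0$ and $\DD N\equiv0$.

Since $dq=d\eta$ at $\gamma(0)$, we have $W_0^*QW_0=D_1+O(\e)$. With \eqref{eq:L} and
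\eqref{eq:NN}, this gives $W_0^*NW_0=\NN+O(\e)$ on $\SSS$. By Duhamel's formula,
\[
\Psi_t[\NN A]=\lambda^{-2}(E^2-Q^2)\Psi_t[A]+O_\HH(\e).
\]
Finally, $Q^2-v^2E^2\equiv(Q+vE)(Q-vE)$. So \eqref{eq:boost} lets us replace $Q^2$
by $v^2E^2$, which proves \eqref{eq:mass}.
\end{proof}

\chapter{Dispersion}\label{ch:disp}

We now turn Theorem~\ref{thm:comm} into a pointwise bound. Fix $t\in(0,T]$; all
constants are locally uniform in $t$. For $r\in I$, set
\[
Z=\frac{s^w-r}\e,\qquad G_r=(1+iZ)^{-1}.
\]
For each $h$, the operator $Z$ is bounded and selfadjoint, so $G_r$ and $G_rZ$ have
norm at most one. The quantity $\|G_ru\|^2$ measures the part of $\|u\|^2$ located
in the window $|s-r|\lesssim\e$.

\section{Preliminary estimates}

\subsection{Flux bound}\label{sec:flux}

Coefficients can be frozen in a window. Indeed, writing $f(s)-f(r)=(s-r)f_1(s)$ and
using (a), we get $f(s)^w-f(r)\in\e Zf_1(s)^w+h\BB$. Hence, in operator norm on $L^2$,
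\begin{equation}\label{eq:freeze}
G_rf(s)^w=f(r)G_r+O\big(\e\|f\|_{C^k}\big).
\end{equation}
The $C^k$-norm is taken on a fixed bounded interval. We fix $k\ge1$ large enough for
both \eqref{eq:freeze} and Lemma~\ref{lem:speed}.

\begin{lemma}\label{lem:flux}
Every packet solution satisfies $|1-v(r)^2|^k\,\|G_r\Psi_t\|\le C\e^{1/2}$,
uniformly for $r\in I$.
\end{lemma}

\begin{proof}
1. Suppose that $|r|>t$, and let $d=(|r|-t)/3\le T$. In Lemma~\ref{lem:speed},
choose $F$ equal to $1$ on $[d,\infty)$, with $\|F\|_{C^k}\le Cd^{-k}$. Then
$F_t(r)=1$, so that lemma and \eqref{eq:freeze} give $\|G_r\Psi_t\|\le Cd^{-k}\e$.
This suffices, because $v(\pm t)=\pm1$ implies $|1-v(r)^2|\le Cd$.

2. Suppose now that $|r|\le t$. Then $|v(r)|\le1$ by \eqref{eq:a}. Consider the
bounded selfadjoint operators
\[
Y=\e^{-1}\big(\chi\cdot(q-v(s)\di)\big)^w,\qquad J=i[Y,Z].
\]
By (a), $J\in\BB$, and its leading symbol is $\{\chi\cdot(q-v(s)\di),s\}$. By
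\eqref{eq:sym1}, this symbol equals $\chi\cdot(1-v(s)\tau)$ on $\Gamma$. Thus
$J\equiv1-v\Sigma$, while $Y\equiv Q-vE$. From \eqref{eq:equiv} and \eqref{eq:boost},
\begin{equation}\label{eq:YJ}
Y\Psi_t=O_{L^2}(\e),\qquad J\Psi_t=(1-v\Sigma)\Psi_t+O_{L^2}(\e).
\end{equation}

3. Since $s$ is scalar, $[J,Z]=O(\e)$ on $L^2$. Taylor's formula in $\theta$ gives
$e^{-i\theta Z}Ye^{i\theta Z}=Y+\theta J+O(\e\theta^2)$, and therefore
\[
i[Y,\sin\theta Z]=\theta\cos(\theta Z)J+O(\e\theta^2).
\]
Integrate this against $\theta^{-1}e^{-\theta}d\theta$ over $(0,\infty)$. We obtain
\[
i[Y,\arctan Z]=(1+Z^2)^{-1}J+O(\e)=G_r^*G_rJ+O(\e).
\]
As $\|\arctan Z\|\le\pi/2$, the first estimate in \eqref{eq:YJ} shows that the left
side has expectation $O(\e)$ in the state $\Psi_t$. Hence
$\lr{G_rJ\Psi_t,G_r\Psi_t}=O(\e)$.

4. Use the second estimate in \eqref{eq:YJ}, then \eqref{eq:freeze} and
$[G_r,\Sigma]=iG_r[\Sigma,Z]G_r=O(\e)$. The conclusion of Step 3 becomes
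\[
\lr{(1-v(r)\Sigma)G_r\Psi_t,\,G_r\Psi_t}=O(\e).
\]
By (a) and (c), $\|\Sigma\|\le1+Ch$: indeed $\psi^2\pm\tau\ge0$ for any real
$\psi\in C_c^\infty$ equal to $1$ on $\supp\tau$, and the anti-Wick quantization of
$\psi^2$ has norm at most one if $|\psi|\le1$. So
$(1-|v(r)|)\|G_r\Psi_t\|^2\le C\e$, which implies the lemma.
\end{proof}

\subsection{A Sobolev inequality}

This is the only place where \textbf{(A2)} is used.

\begin{lemma}\label{lem:sob}
For $u$ in the domain of all powers of $E$,
\[
\|\chi^wu\|_{L^\infty}\le\frac C\e\,\sup_{r\in I}\,\sum_{n=0}^3\|G_rE^nu\| .
\]
\end{lemma}

\begin{proof}
1. By \textbf{(A2)}, short arcs of $\Gamma$ are embedded by $(x,\xi)\mapsto x$. Using
a partition of unity, we may replace $\chi$ by a cutoff whose support meets $\Gamma$
inside a short open arc $\Gamma'\Subset\gamma(I)$. There are then
$\tilde s\in C_c^\infty(\R^2,I)$ and $\tilde\xi\in C_c^\infty(\R^2,\R^2)$ such that
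$s=\tilde s(x)$ and $\xi=\tilde\xi(x)$ on $\Gamma'$.

2. Let $X_j=(hD_j-\tilde\xi_j(x))/\e$ and fix $x_\star\in\R^2$. The unitary map
$\phi\mapsto\e e^{-i\tilde\xi(x_\star)\cdot y/\e}\phi(x_\star+\e y)$ turns $X_j$ into
\[
D_{y_j}-\e^{-1}\big(\tilde\xi_j(x_\star+\e y)-\tilde\xi_j(x_\star)\big).
\]
The potential is bounded in $C^1$ on the unit disk, uniformly in $x_\star$ and $\e$.
The embedding $H^2\subset L^\infty$ on that disk gives
$\e|\phi(x_\star)|\le C\sum_{|\alpha|\le2}\|X^\alpha\phi\|$. By (a) and
\eqref{eq:vanish}, $X^\alpha\chi^w\in\AAA_2$ for $|\alpha|\le2$. Thus
Lemma~\ref{lem:ell} yields
\begin{equation}\label{eq:crude}
\|\chi^w\phi\|_{L^\infty}\le C\e^{-1}\|\phi\|_2 .
\end{equation}

3. Take $b\in C_c^\infty(\R^4)$ that vanishes on $\Gamma$ and equals $s-\tilde s$ on
$\supp\chi$. By (a), $\chi^ws^w=\tilde s\chi^w+\chi^wb^w+hB$ with $B\in\BB$. Let
$\phi=G_ru$. It differs from a multiple of $u$ by a Schwartz function, so it lies in
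the domain of all powers of $E$. From $u=(1+iZ)\phi$ we get
\[
\chi^wu=\chi^w\big(1+i\e^{-1}b^w\big)\phi+i\e B\phi
+i\,\frac{\tilde s-r}\e\,\chi^w\phi .
\]
Evaluate this at $x_\star$ with the choice $r=\tilde s(x_\star)$, so that the last
term vanishes. We have $\e^{-1}b^w\in\AAA_1$. By \eqref{eq:crude},
Lemma~\ref{lem:ell} and (b),
\[
|\chi^wu(x_\star)|\le C\e^{-1}\|G_ru\|_3 .
\]

4. Since $[E,Z]\in\BB$, we have $[E^n,Z]\in\AAA_{n-1}$. The identity
$E^nG_r=G_rE^n-iG_r[E^n,Z]G_r$ gives
$\|E^nG_ru\|\le\|G_rE^nu\|+C\|G_ru\|_{n-1}$. Applying this for $n=1,2,3$ proves the
lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
1. Take $T$ as in \S\ref{ch:comm}. After removing a constant phase,
\eqref{eq:split} lets us write
\[
\Psi_t=\Psi_t[\iota f]+\Psi_t[\NN^kA'],\qquad
f\in\SSS(\R),\quad A'\in\SSS(\R^2,\C^2).
\]
By Theorem~\ref{thm:edge}, the first term is $\Phi_t+O_{L^2}(\e)$ for every $t$, with
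$\Phi_t$ of the required form. Call the second term $u$.

2. Apply \eqref{eq:mass} $k$ times. For every $n$ we obtain
\[
E^nu=\Big(\frac{1-v^2}{\lambda^2}\Big)^kE^{2k+n}\Psi_t[A']+O_{L^2}(\e).
\]
Since $E^{2k+n}\Psi[A']$ is a packet solution, \eqref{eq:freeze} and
Lemma~\ref{lem:flux} give, uniformly for $r\in I$,
\[
\|G_rE^nu\|\le C|1-v(r)^2|^k\,\big\|G_rE^{2k+n}\Psi_t[A']\big\|+C\e\le C\e^{1/2}.
\]
Hence $\chi^wu=O_{L^\infty}(\e^{-1/2})$ by Lemma~\ref{lem:sob}. On the other hand,
$(1-\chi^w)u=O_{L^2}(\e)$ by Lemma~\ref{lem:speed}. As $\e=h^{1/2}$, this proves
\eqref{eq:main}.

3. If $A$ is an edge profile, then $u=0$, which gives (i). If $A$ is orthogonal to
the edge profiles, then $f=0$, which gives (ii). Under the hypothesis of (iii),
$\ell=0$ and $\gamma$ is injective on $\R$. Every $T>0$ then meets the requirements
of \S\ref{ch:comm}.
\end{proof}

\begin{remark}\label{rem:sharp}
The hypothesis of (i) cannot be weakened. Suppose that for one $t\in(0,T]$ we have
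$\Psi_t=\Phi'+o_{L^2}(1)$, where $\Phi'$ is any wavepacket. With the notation above,
$u=\Phi'-\Phi_t+o_{L^2}(1)$. Wavepackets are $O_{L^1}(h^{1/2})$ and $O_{L^2}(1)$,
while $u=O_{L^\infty}(h^{-1/4})+O_{L^2}(h^{1/2})$. Therefore
\[
\|\NN^kA'\|^2=\|u\|^2=\lr{u,\Phi'-\Phi_t}+o(1)=o(1).
\]
The left side does not depend on $h$, so it vanishes and $A$ is an edge profile.

For instance, take the operator \eqref{eq:straight} and
$A(y)=y_2e^{-|y|^2/2}[1,0]^\top$. This wavepacket points along $\LL^-$. Yet it is
orthogonal to all edge profiles, so it collapses entirely.
\end{remark}

\begin{thebibliography}{BdM74}

\bibitem[B88]{B88} A.~Bachelot, \emph{Probl\`eme de Cauchy global pour des syst\`emes
de Dirac--Klein--Gordon}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{48} (1988),
387--422.

\bibitem[B22]{B22} G.~Bal, \emph{Semiclassical propagation along curved domain
walls}, arXiv:2206.09439.

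\bibitem[BBD22]{BBD22} G.~Bal, S.~Becker and A.~Drouot, \emph{Magnetic slowdown of
topological edge states}, arXiv:2201.07133.

\bibitem[BB+21]{BB+21} G.~Bal, S.~Becker, A.~Drouot, C.~Fermanian Kammerer, J.~Lu and
A.~Watson, \emph{Edge state dynamics along curved interfaces}, arXiv:2106.00729.

\bibitem[BdM74]{BdM74} L.~Boutet de Monvel, \emph{Hypoelliptic operators with double
characteristics and related pseudo-differential operators}, Comm. Pure Appl. Math.
\textbf{27} (1974), 585--639.

\bibitem[CV04]{CV04} Y.~Colin de Verdi\`ere, \emph{The level crossing problem in
semi-classical analysis. II. The Hermitian case}, Ann. Inst. Fourier \textbf{54}
(2004), 1423--1441.

\bibitem[CR12]{CR12} M.~Combescure and D.~Robert, \emph{Coherent states and
applications in mathematical physics}, Springer, 2012.

\bibitem[D22]{D22} A.~Drouot, \emph{Topological insulators in semiclassical regime},
arXiv:2206.08238.

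\bibitem[EKS26]{EKS26} M.~B.~Erdo\u{g}an, J.~Kraisler and A.~Sagiv, \emph{Dispersive
estimates for Dirac operators with general domain walls: one and two dimensions},
arXiv:2607.22879.

\bibitem[F89]{F89} G.~B.~Folland, \emph{Harmonic analysis in phase space}, Princeton
University Press, 1989.

\bibitem[FV26]{FV26} N.~Frantz and \'E.~Vacelet, \emph{Edge state propagation near
multiple and singular interfaces}, arXiv:2607.24069.

\bibitem[K68]{K68} T.~Kato, \emph{Smooth operators and commutators}, Studia Math.
\textbf{31} (1968), 535--546.

\bibitem[K85]{K85} S.~Klainerman, \emph{Global existence of small amplitude solutions
to nonlinear Klein--Gordon equations in four space-time dimensions}, Comm. Pure Appl.
Math. \textbf{38} (1985), 631--641.

\bibitem[RS75]{RS75} M.~Reed and B.~Simon, \emph{Methods of modern mathematical
physics II}, Academic Press, 1975.

\bibitem[V24]{V24} \'E.~Vacelet, \emph{Propagation of semiclassical measures between
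two topological insulators}, arXiv:2412.11928.

\bibitem[Wa16]{W16} Q.~Wang, \emph{An intrinsic hyperboloid approach for Einstein
Klein--Gordon equations}, arXiv:1607.01466.

\bibitem[Wo17]{W17} W.~W.~Y.~Wong, \emph{A commuting-vector-field approach to some
dispersive estimates}, arXiv:1701.01460.

\bibitem[Wo19]{W19} W.~W.~Y.~Wong, \emph{Dispersive estimates for Klein--Gordon
equations via a physical space approach}, arXiv:1909.05956.

\bibitem[Z12]{Z12} M.~Zworski, \emph{Semiclassical analysis}, Graduate Studies in
Mathematics \textbf{138}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
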